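\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jy}{\langle y\rangle}

\title[Biharmonic NLS on the half-line]{Global wellposedness and blow-up for the biharmonic Schr\"odinger equation on the half-line with boundary data of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $iq_t+\partial_x^4q=\kappa|q|^pq$ on the half-line with inhomogeneous Dirichlet--Neumann data. First, we prove that the defocusing problem is globally wellposed in $H^2$ for every $p>0$ and all compatible boundary data in $H^{7/8}\times H^{5/8}$, and that neither exponent can be lowered. Global wellposedness in $H^2$ was known for $p\le2$ and boundary data in $H^1\times H^1$. Our result extends to $H^s$ for $2\le s<\min\{9/2,4+p\}$. The proof combines a Morawetz estimate near the boundary with a momentum identity for time differences. Secondly, we show that boundary data of the regularity required by the local $H^s$ theory, $0\le s\le2$, can force a solution of the focusing problem to blow up in finite time whenever $p>8/(5-2s)$. In particular, the $L^2$ theory is not global for the mass-subcritical powers $8/5<p<8$.
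\end{abstract}

\keywords{biharmonic Schr\"odinger equation; inhomogeneous boundary data; global wellposedness; hidden trace regularity; finite time blow-up}
\subjclass[2020]{35Q55, 35G31, 35B45, 35B44}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this article is the global solvability of the biharmonic nonlinear Schr\"odinger equation (NLS) driven from the endpoint of a half-line:
\begin{align}
&iq_t+\partial_x^4q=\kappa F(q),\quad (x,t)\in\R_+\times(0,T),\label{eq1}\\
&q(x,0)=q_0(x),\quad x\in\R_+,\label{eq2}\\
&q(0,t)=g_0(t),\quad q_x(0,t)=g_1(t),\quad t\in(0,T).\label{eq3}
\end{align}
Here $F(q)=|q|^pq$ and $p,T>0$. The equation is defocusing for $\kappa<0$ and focusing for $\kappa>0$. The data space which corresponds to solutions in $H^s(\R_+)$ is the space $\mathcal D^s$ of triples
\[
(q_0,g_0,g_1)\in H^s(\R_+)\times H^{\frac{2s+3}8}(0,T)\times H^{\frac{2s+1}8}(0,T)
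\]
such that $q_0(0)=g_0(0)$ if $s>\frac12$ and $q_0'(0)=g_1(0)$ if $s>\frac32$. A solution will be a function which is continuous in time with values in $H^2(\R_+)$, satisfies \eqref{eq1} in distributions, and satisfies \eqref{eq2}--\eqref{eq3} pointwise.

Fourth-order dispersion entered the theory of NLS through the work of Karpman \cite{Kar}. On the whole line, conservation of mass and energy makes $H^2$ solutions global if $\kappa<0$ or $p<8$; see \cite{FIP}. For $p<8$, conservation of mass also makes $L^2$ solutions global for either sign. On the half-line, mass and energy flow through the boundary, at rates which involve the unknown traces $q_{xx}(0,t)$ and $q_{xxx}(0,t)$.

The problem \eqref{eq1}--\eqref{eq3} was first studied by \"Ozsar\i\ and Yolcu \cite{OY}. Under smoothness assumptions on $F$, they proved local wellposedness for data in $\mathcal D^s$ with $s\in[0,\frac92)\setminus\{\frac12,\frac32\}$, where $p\le 8/(1-2s)$ if $s<\frac12$. They also proved that defocusing $H^2$ solutions are global when $p\le2$ and $g_0,g_1\in H^1(0,T)$, and that the two unknown traces then belong to $L^2(0,T)$. The local theory of the cubic equation at low regularity was developed in \cite{CCG,Bas,CT}, and dispersive estimates for the boundary operator were obtained in \cite{OAK}. Ba\c sako\u glu \cite{Bas} used nonlinear smoothing to extend the global result for the cubic equation to more regular spaces. We know of no global result for large data with $p>2$, and of none which covers all of $\mathcal D^2$.

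There is a similar gap between the local and global theories for the second-order NLS. Large defocusing solutions were constructed globally in \cite{SB,BSZ,FLL}, but in the energy space these works ask more of the boundary datum than the local theory does ($H^1$ in place of $H^{3/4}$ on the half-line). Fan, Li and Liu \cite{FLL} recently obtained global $L^2$ solutions of that equation on the half-line for $p\le1$, with no additional boundary regularity.

\subsection{Main results}
Our first theorem removes both the restriction on the power and the additional boundary regularity from the global theorem of \cite{OY}.

\begin{thm}[Global wellposedness]\label{thmG}
Let $\kappa<0$, $p>0$, $T>0$ and $2\le s<\min\{\frac92,4+p\}$. For every $d=(q_0,g_0,g_1)\in\mathcal D^s$, the problem \eqref{eq1}--\eqref{eq3} has the following properties.
\begin{itemize}
\item[(i)] Global existence and uniqueness: there is a unique solution $q\in C([0,T];H^s(\R_+))$. Its norm is at most $C\|d\|_{\mathcal D^s}$, where $C$ depends only on $\kappa,p,s,T$ and a bound for $\|d\|_{\mathcal D^2}$.
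\item[(ii)] Continuous dependence: the map $d\mapsto q$ is continuous from $\mathcal D^s$ to $C([0,T];H^s(\R_+))$.
\item[(iii)] Hidden trace regularity: $q_{xx}(0,\cdot)\in H^{3/8}(0,T)$ and $q_{xxx}(0,\cdot)\in H^{1/8}(0,T)$.
\end{itemize}
\end{thm}

\begin{rem}\label{remtr}
If $q$ is a solution and $\chi\in C_c^\infty(0,T)$, then $\int\chi q\,dt\in H^4(\R_+)$ by \eqref{eq1}. This defines the traces in (iii) as distributions. They pass to the limit along uniformly bounded sequences of solutions which converge in $C([0,T];L^2(\R_+))$.
\end{rem}

For $s=2$, the boundary data in Theorem \ref{thmG} range over $H^{7/8}\times H^{5/8}$. Secondly, we show that these exponents are optimal.

\begin{thm}[Optimality]\label{thmO}
Let $\kappa\in\mathbb C$, $p>0$, and let $q\in C([0,T];H^2(\R_+))$ be a solution with real valued $g_0,g_1$. Then $g_0\in H^{7/8}_{\rm loc}(0,T)$ if and only if $g_1\in H^{5/8}_{\rm loc}(0,T)$. Consequently, neither exponent can be lowered, even if $q_0$ and the other boundary datum vanish.
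\end{thm}

Finally, we show that the sign condition on $\kappa$ cannot be dropped, and that the whole line theory of mass-subcritical powers fails on the half-line.

\begin{thm}[Blow-up]\label{thmB}
Let $\kappa>0$, $T>0$, $0\le s\le2$ and $p>\frac8{5-2s}$. There are data $(q_0,g_0,g_1)\in\mathcal D^s$, with $q_0\in H^2(\R_+)$ and $g_0,g_1\in C^\infty([0,T))$, a solution $q\in C([0,T);H^2(\R_+))$ and a number $\gamma>0$ such that
\[
\|\partial_x^jq(t)\|_{L^2(\R_+)}\asymp(T-t)^{-\gamma(\frac4p-\frac12+j)}\quad\text{as }t\uparrow T,\qquad j=0,1,2.
\]
\end{thm}

\begin{rem}
For $p>8$, the theorem gives blow-up with data in $\mathcal D^2$. For $\frac85<p<8$, it gives data in $\mathcal D^0$ for which the mass becomes infinite in finite time. For the focusing cubic equation, this happens with data in $\mathcal D^s$ for every $s<\frac12$, which is the whole low regularity range of \cite{OY,CCG}.

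We do not know whether the threshold $8/(5-2s)$ is sharp. In particular, we do not settle global existence for focusing data in $\mathcal D^2$ when $p\le8$. Nor do we treat the defocusing problem below $H^2$.
\end{rem}

\subsection{Orientation}
The proofs are arranged as follows.

\subsubsection*{Step 1 - Linear estimates} The Fourier transform in time reduces the linear equation to an ordinary differential equation, which yields most of the estimates we need. The weighted estimates follow Kato's theory of smooth operators \cite{Kato66}.

\subsubsection*{Step 2 - Low frequencies} Let $\E$ be the largest energy attained by a regular solution. It suffices to bound the unknown traces in $H^{3/8}\times H^{1/8}$ by $\E^{1-\varepsilon}$. The multiplier $\bar q_x$, already used in \cite{OY}, and a Morawetz estimate in the spirit of \cite{LS} control the low frequencies by the momentum, which turns out to be much smaller than $\E$. A shifted form of the global relation of Fokas \cite{Fok} expresses the third-order trace through the others.

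\subsubsection*{Step 3 - High frequencies} We apply the momentum identity to $q(t+h)-q(t)$. A direct bound on the nonlinear term suffices when $p<8$. For $p\ge8$, we use the symmetry of $F'$ and local smoothing on short time intervals.

\subsubsection*{Step 4 - Global wellposedness} We differentiate the equation in time, as in \cite{Kato87}, and reach general data by nonlinear interpolation \cite{Tar,BS}.

\subsubsection*{Step 5 - Blow-up} We find a standing wave with zero boundary data by following critical points in a shooting argument, a technique developed in \cite{PT}. We make it concentrate at a prescribed rate and solve for the error backwards from the blow-up time, as in \cite{KST}. No spectral information on the standing wave is needed, because the low time frequencies of the linearized interaction can be absorbed into the boundary data.

\section{Linear model}
We write $a\cdot b=\operatorname{Re}(a\bar b)$ and $\Delta_hu(t)=u(t+h)-u(t)$. The norms of $L^2(\R_+)$, $L^r(\R_+)$ and $H^\nu(\R_t)$ are denoted by $\|\cdot\|$, $\|\cdot\|_r$ and $|\cdot|_\nu$. In a mixed norm such as $L^\infty L^2$, the first space refers to time. A hat denotes the Fourier transform in time. We fix a smooth function $\theta$ with $0\le\theta\le1$, $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. The operator $A=\partial_x^4$ with domain $H^4\cap H^2_0(\R_+)$ is selfadjoint, and $\|A^{1/2}v\|=\|v''\|$ on $D(A^{1/2})=H_0^2$.

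\subsection{Space estimates}
We use the standard inequalities
\begin{equation}\label{GN}
\|v'\|^2\lesssim\|v\|\|v''\|,\qquad \|v\|_\infty+\ell\|v'\|_\infty\lesssim\ell^{-1/r}\|v\|_r+\ell^{3/2}\|v''\|\quad(\ell>0,\ r\ge2).
\end{equation}
Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$ and $\int\xi\varphi(\xi)\,d\xi=0$, and set $v^\ell(x)=\int\varphi(\xi)v(x+\ell\xi)\,d\xi$. Taylor's formula gives $\|v-v^\ell\|\lesssim\ell^2\|v''\|$. Integrating by parts in $v^\ell$, we obtain
\begin{equation}\label{interp}
\|v\|\lesssim\ell^2\|v''\|+\ell^{-2}\|v_1\|+\|v_2\|\qquad\text{whenever }v=v_1''+v_2.
\end{equation}

\begin{lem}\label{ode}
Let $\tau\in\mathbb C\setminus\{0\}$, $\mu=|\tau|^{1/4}$, $v\in H^4(\R_+)$ and $\phi=v''''-\tau v$. Then, with absolute constants,
\begin{itemize}
\item[(a)] $\mu^4\|v\|\lesssim\mu^2\|v''\|+\|\phi\|$;
\item[(b)] $\|v\|_\infty^2\lesssim|v(0)|^2+\mu^{-2}|v'(0)|^2+\mu^{-3}\|v\|\|\phi\|+\mu^{-7}\|\phi\|^2$;
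\item[(c)] $\mu^5|\mu v(0)+v'(0)|^2\lesssim\mu^4\|v\|\|\phi\|+\|\phi\|^2$ if $\tau>0$;
\item[(d)] $\|x^{-1}v'\|\lesssim\|x^2\phi\|$ if $v(0)=v'(0)=0$.
\end{itemize}
\end{lem}

\begin{proof}
By scaling, we may assume $\mu=1$. Part (a) follows from \eqref{interp}, since $\tau v=(v'')''-\phi$.

For each root of $\rho^4=\tau$, put $v_\rho=v'''+\rho v''+\rho^2v'+\rho^3v$, so that $v_\rho'=\rho v_\rho+\phi$. The function $Z=\sum_{j\le3}|v^{(j)}|$ is comparable to $\sum_\rho|v_\rho|$. Let $S=\int Z|\phi|\,dx$. If $\operatorname{Re}\rho\ge0$, integrating $(|v_\rho|^2)'$ from infinity gives $\|v_\rho\|_\infty^2\lesssim S$. If $\operatorname{Re}\rho\le0$, integrating from zero gives $\|v_\rho\|^2_\infty\lesssim|v_\rho(0)|^2+S$. There are two roots of the first kind, at distance at least $\sqrt2$ from each other. Their values $v_\rho(0)$, together with $v(0)$ and $v'(0)$, control $v''(0)$ and $v'''(0)$. Hence
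\begin{equation}\label{Z}
\|Z\|_\infty^2\lesssim|v(0)|^2+|v'(0)|^2+S.
\end{equation}
Since $\|Z\|\lesssim\|v\|+\|\phi\|$, this proves (b). If $\tau=1$, the roots $1,\pm i$ are all of the first kind, and $v+v'$ is a linear combination of the three corresponding functions $v_\rho$. This proves (c).

For (d), let $w\in H_0^2(0,3)$ solve $w''''=\phi$ on $(0,3)$. Testing with $w$ and using Hardy's inequality twice, we get $\|w\|_{H^2(0,3)}\lesssim\|x^2\phi\|$. The equation then gives the same bound in $H^4(1,2)$. Thus $\tilde v=v-\theta w\in D(A)$ satisfies $\|(A-\tau)\tilde v\|_1\lesssim\|x^2\phi\|$. Applying \eqref{Z} to $\tilde v$, we find $\|\tilde v\|_{W^{3,\infty}}\lesssim\|x^2\phi\|$, and so $|\tilde v'(x)|\lesssim\min\{x,1\}\|x^2\phi\|$. This proves the estimate for $\tilde v$, and Hardy's inequality gives it for $\theta w$.
\end{proof}

\subsection{Time estimates}
\begin{lem}\label{time}
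Let $u\in L^2(\R;H^2)$ and $f=iu_t+u_{xxxx}\in L^2(\R;L^2)$. For all $\delta,h>0$ and $x\ge0$,
\begin{gather}
\int_0^\delta\Big(\frac{\|\Delta_hu\|_{L^2L^2}^2}{h^2}+\frac{\|\Delta_hu_x\|_{L^2L^2}^2}{h^{3/2}}\Big)dh\lesssim\|u_{xx}\|_{L^2L^2}^2+\delta\|f\|_{L^2L^2}^2,\label{t1}\\
|\Delta_hu(x,\cdot)|_0^2\lesssim|u(0,\cdot)|_0^2+h^{\frac12}|u_x(0,\cdot)|_0^2+h^{\frac34}\|u\|_{L^2L^2}\|f\|_{L^2L^2}+h^{\frac74}\|f\|_{L^2L^2}^2.\label{t2}
\end{gather}
\end{lem}

\begin{proof}
For almost every $\tau$, we have $\hat u_{xxxx}-\tau\hat u=\hat f$ and $\hat u\in H^4$. Put $m=\min\{|\tau|,\delta\tau^2\}$. By Plancherel's theorem, the left side of \eqref{t1} is bounded by a multiple of $\int(m\|\hat u\|^2+m^{1/2}\|\hat u_x\|^2)\,d\tau$. Lemma \ref{ode}(a) gives $m\|\hat u\|^2\lesssim\|\hat u_{xx}\|^2+\delta\|\hat f\|^2$, and \eqref{GN} then handles the second term. For \eqref{t2}, multiply Lemma \ref{ode}(b) by $|e^{ih\tau}-1|^2$, use $|e^{ih\tau}-1|^2\mu^{-j}\lesssim h^{j/4}$ for $0\le j\le8$, and integrate in $\tau$.
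\end{proof}

\subsubsection*{Momentum identity}
Let $u\in C(\R;H^4)\cap C^1(\R;L^2)$ have a smooth trace $u(0,\cdot)$, and let $f=iu_t+u_{xxxx}$. For real $\chi\in C_c^\infty(\R)$, we have at $x=0$ and at almost every $x>0$
\begin{equation}\label{mom}
\int_\R\chi\big(|u_{xx}|^2-2u_{xxx}\cdot u_x-iu_t\cdot u\big)(x,t)\,dt=\int_\R\int_x^\infty(2\chi f+i\chi'u)\cdot u_x\,dx'dt.
\end{equation}
To see this, mollify $u$ in time, integrate the identity
\[
2f\cdot u_x=\partial_t(iu\cdot u_x)+\partial_x\big(iu_t\cdot u+2u_{xxx}\cdot u_x-|u_{xx}|^2\big)
\]
against $\chi$, and remove the mollification.

\subsection{Boundary data-to-solution operator}
Let $J=(-1,T+1)$. We quote the following estimate.

\begin{lem}[{\cite[Section 2.3]{OY}}]\label{bdry}
Let $0\le\alpha<\frac12$ and $h_0,h_1\in C_c^\infty(J)$. The solution of $iz_t+z_{xxxx}=0$ with $z(\cdot,-1)=0$, $z(0,\cdot)=h_0$ and $z_x(0,\cdot)=h_1$ satisfies
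\[
\sup_{t\in J}\|z(t)\|_{H^\alpha}\le C_{\alpha,T}\big(|h_0|_{(2\alpha+3)/8}+|h_1|_{(2\alpha+1)/8}\big).
\]
\end{lem}

If $u$ and $f$ are as in \eqref{mom} and $u$ has boundary data $h_0,h_1$, then
\begin{equation}\label{duh}
u(t)=z(t)+e^{itA}\big(u(0)-z(0)\big)-i\int_0^te^{i(t-t')A}f(t')\,dt'.
\end{equation}
By interpolation between $L^2$ and $H^2_0$, the group $e^{itA}$ is bounded on $H^\alpha(\R_+)$ for $0\le\alpha<\frac12$.

\subsection{Weighted estimates}
The next lemma is needed only for Theorem \ref{thmB}.

\begin{lem}\label{kato}
We have $\|x^{-1}\partial_xe^{itA}v\|_{L^2L^2}\lesssim\|v\|$. Moreover, if $f\in L^1(\R;L^2)$ has compact support in time and $u(t)=i\int_t^\infty e^{i(t-t')A}f(t')\,dt'$, then
\[
\|u\|_{L^\infty L^2}+\|x^{-1}u_x\|_{L^2L^2}\lesssim\|x^2f\|_{L^2L^2},\qquad\|u_{xx}\|_{L^\infty L^2}\lesssim\|xf_x\|_{L^2L^2},
\]
and $u\in C(\R;H_0^2)$ when the last norm is finite.
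\end{lem}

\begin{proof}
Let $\Xi(x)=\sin x-\cos x+e^{-x}$. The classical eigenfunction expansion of $A$ reads
\[
e^{itA}v=\pi^{-1/2}\int_0^\infty e^{ik^4t}\,\Xi(kx)c(k)\,dk,\qquad\|c\|=\|v\|.
\]
(The map $c\mapsto v$ is unitary because the Mellin transform $\Gamma(z)(1+\sin\frac{\pi z}2-\cos\frac{\pi z}2)$ of $\Xi$ has modulus $\sqrt\pi$ on $\operatorname{Re}z=\frac12$.) For $b\in L^2(\R_+)$, Plancherel's theorem in $t$ gives
\[
\Big\|\int_0^\infty e^{ik^4t}k^2b(kx)c(k)\,dk\Big\|_{L^2L^2}^2=\frac\pi2\|b\|^2\|c\|^2.
\]
The choices $b=x^{-1}\Xi'$, $b=x^{-2}\Xi$ and $b=x^{-1}\int_0^x\Xi$ show that
\[
x^{-1}\partial_xe^{itA}v,\qquad x^{-2}e^{itA}v,\qquad x^{-1}\int_0^xA^{1/2}e^{itA}v\,dx'
\]
have $L^2L^2$ norms $\lesssim\|v\|$. The first bound is the first claim. By duality, the second gives the estimate of $\|u\|_{L^\infty L^2}$. The third, after an integration by parts in $x$, gives the estimate of $\|A^{1/2}u\|_{L^\infty L^2}$. Restricting $f$ to short time intervals yields continuity in $H^2_0$.

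Finally, for $\varepsilon>0$ the Fourier transform of $e^{\varepsilon t}u$ is $(A-\tau-i\varepsilon)^{-1}$ applied to that of $e^{\varepsilon t}f$. We use Lemma \ref{ode}(d) and Plancherel's theorem and let $\varepsilon\to0$ to bound $x^{-1}u_x$.
\end{proof}

\section{Nonlinear model}
Multiplying $q$ by a constant, we take $\kappa=-1$ in Sections \ref{secreg}--\ref{secgwp}. We extend boundary data by a fixed linear operator, bounded on the Sobolev spaces involved, to functions supported in $[-\frac12,T+\frac12]$. For $d=(q_0,g_0,g_1)$ with $g_0,g_1$ defined on $\R$, we write
\[
[d]_s=\|q_0\|_{H^s}+|g_0|_{(2s+3)/8}+|g_1|_{(2s+1)/8}.
\]
We also set $r=p+2$ and $r'=r/(r-1)$. Recall that characteristic functions of intervals are uniformly bounded multipliers on $H^\nu(\R)$ for $|\nu|<\frac12$.

\subsection{Regular solutions}\label{secreg}
We call $d$ \emph{regular} if $q_0\in H^5(\R_+)$, $g_0,g_1\in C_c^\infty(J)$, $q_0(0)=g_0(0)$ and $q_0'(0)=g_1(0)$.

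\begin{lem}\label{reg}
Regular data have a solution $q\in C(\R;H^4)\cap C^1(\R;L^2)$. With $g_j=\partial_x^jq(0,\cdot)$ for $0\le j\le3$, it satisfies
\begin{equation}\label{ident}
\frac12\frac d{dt}\|q\|^2=ig_2\cdot g_1-ig_3\cdot g_0,\qquad\frac d{dt}\Big(\frac12\|q_{xx}\|^2+\frac1r\|q\|_r^r\Big)=g_3\cdot g_0'-g_2\cdot g_1'.
\end{equation}
\end{lem}

\begin{proof}
Put $z=(g_0+xg_1)\theta(x)$, $e=iz_t+z_{xxxx}$ and $v=q-z$. The problem becomes
\[
iv_t+Av+F(v+z)+e=0,\qquad v(0)\in D(A).
\]
First replace $F$ by a globally Lipschitz function which agrees with it on a large disc. The nonlinearity is then Lipschitz from $\R\times L^2$ to $L^2$, and semigroup theory in Hilbert spaces gives a solution $v\in C(\R;D(A))\cap C^1(\R;L^2)$; see \cite[Chapter 4]{CH}. As long as $q$ takes values in the disc, pairing the equation with $v_t+iv$ yields
\[
\frac d{dt}\Big(\frac{\|v\|^2+\|v_{xx}\|^2}2+\frac{\|q\|_r^r}r+\int e\cdot v\,dx\Big)=\int\big(F(q)\cdot(z_t+iz)+e_t\cdot v-e\cdot iv\big)dx.
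\]
The right side is at most $C_z(1+\|v\|^2+\|q\|_r^r)$. By Gronwall's inequality, $\|q\|_\infty$ is bounded on bounded time intervals, independently of the disc. The truncation can therefore be removed. The identities \eqref{ident} follow by integration by parts, applied to difference quotients in the case of the energy.
\end{proof}

The bound just obtained depends on two derivatives of $g_0$ and $g_1$. In the next two subsections, we replace it by one which depends only on $[d]_2$. There $q$ is a regular solution, and implicit constants depend only on $p$, $T$, a bound for $[d]_2$, and the cutoff functions. Set
\begin{gather*}
M=1+\sup_{t\in\R}\|q\|^2,\qquad\E=1+\sup_{t\in\R}\big(\|q\|^2+\|q_{xx}\|^2+\|q\|_r^r\big),\\
P=M^{3/4}\E^{1/4},\qquad a=\E^{\frac4{3p+8}},\qquad\delta=a^{-p}.
\end{gather*}
These numbers are finite, since mass and energy are constant outside $J$. We have $M\le P\le\E$, $a^2=\delta^{3/4}\E$ and $1\le\delta^{-1}\le\E^{4/3}$. From \eqref{GN} with $\ell=\delta^{1/4}$, we obtain for all $t$
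\begin{equation}\label{basic}
\|q\|\|q_x\|\lesssim P,\qquad\|q\|_\infty\lesssim a,\qquad\|q_x\|_\infty\lesssim\delta^{1/8}\E^{1/2},\qquad\|F(q)\|^2\lesssim\E/\delta.
\end{equation}
A \emph{cutoff} is a function $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-2,T+2]$. Given a cutoff, we write $\gamma_j=\chi g_j$. Since $\chi q\in L^2H^4\cap H^1L^2$, the norms $|\gamma_2|_{3/8}$ and $|\gamma_3|_{1/8}$ are finite by the trace theorem.

\subsection{Trace estimates at low frequencies}
\begin{lem}\label{low}
For every cutoff,
\[
|\gamma_2|_0^2\lesssim P\lesssim\E^{\frac{4p+8}{7p+8}},\qquad|\gamma_3|_{1/8}^2\lesssim|\gamma_2|_{3/8}^2+\E+P/\delta.
\]
\end{lem}

\begin{proof}
Define $k\ge1$ by $k^4=P^{p/r}$, let $\nu=\frac{p+1}{2p+4}\in(\frac14,\frac12)$, and set
\[
B=\int\chi|g_2|^2dt,\qquad G=|\gamma_3|_{-\nu},\qquad Y=\iint\chi\,ke^{-kx}|q|^r\,dx\,dt.
\]

\emph{Morawetz estimate.} We apply \eqref{mom} to $q$, noting that $F(q)\cdot q_x=\frac1r\partial_x|q|^r$. At $x=0$, this gives
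\begin{equation}\label{B}
B\lesssim P+G.
\end{equation}
For $x>0$, we substitute $-iq_t\cdot q=q_{xxxx}\cdot q+|q|^r$ and use
\[
|q_{xx}|^2-2q_{xxx}\cdot q_x+q_{xxxx}\cdot q=4|q_{xx}|^2+3\partial_x^2(q\cdot q_{xx})-\partial_x^4|q|^2.
\]
The result is, uniformly for almost every $x$,
\[
\int\chi\Big(4|q_{xx}|^2+3\partial_x^2(q\cdot q_{xx})-\partial_x^4|q|^2+\frac pr|q|^r\Big)dt=O(P).
\]
Multiply by $ke^{-kx}$ and integrate by parts in $x$. The boundary terms are multiples of $k^{4-j-l}\int\chi\,g_j\cdot g_l\,dt$ with $j+l\le3$, so they are $O(k^4+k^2B^{1/2}+kG)$. By Young's inequality, the interior density satisfies
\[
4|q_{xx}|^2+3k^2q\cdot q_{xx}-k^4|q|^2+\frac pr|q|^r\ge\frac pr|q|^r-2k^4|q|^2\ge\frac p{2r}|q|^r-CP.
\]
Since $k^4\le P$, it follows that
\begin{equation}\label{Y}
Y\lesssim P+P^{1/2}B^{1/2}+kG.
\end{equation}

\emph{Global relation.} Let $u=\chi q$ and $f=i\chi'q-\chi F(q)$, so that $\hat u_{xxxx}-\tau\hat u=\hat f$. Let $\rho$ be the principal fourth root of $\tau+4ik^4$. Then $|\rho|\asymp k+|\tau|^{1/4}$ and $\operatorname{Re}\rho\ge|\rho|/\sqrt2\ge k$. Integration against $e^{-\rho x}$ gives
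\begin{equation}\label{GR}
\hat\gamma_3+\rho\hat\gamma_2+\rho^2\hat g_1+\rho^3\hat g_0=\int_0^\infty e^{-\rho x}(4ik^4\hat u-\hat f)\,dx.
\end{equation}
As $\nu>\frac14$, Minkowski's inequality yields
\[
G\lesssim kB^{1/2}+k^3+\int_0^\infty e^{-kx}\big(k^4|u(x,\cdot)|_0+|f(x,\cdot)|_{-\nu}\big)dx.
\]
We have $L^{r'}(\R)\subset H^{-\nu}(\R)$ because $\nu>\frac12-\frac1r$. Hence, by H\"older's inequality,
\begin{align*}
kG&\lesssim k^2B^{1/2}+k^4+k^4Y^{1/r}+k^{1/2}M^{1/2}+Y^{1/r'}\\
&\lesssim P+P^{1/2}B^{1/2}+P^{1/r'}Y^{1/r}+Y^{1/r'}.
\end{align*}
Together with \eqref{B}, \eqref{Y} and Young's inequality, this shows that
\begin{equation}\label{BYG}
B+Y+kG\lesssim P.
\end{equation}
The mass identity in \eqref{ident} and the inequality $\nu<\frac12$ now give $M\lesssim1+B^{1/2}+G\lesssim P/k$. Thus $P^4=M^3\E\lesssim P^3k^{-3}\E$, that is,
\begin{equation}\label{kP}
P^{\frac{7p+8}{4p+8}}=k^3P\lesssim\E.
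\end{equation}
This proves the first claim.

For the second, multiply \eqref{GR} by $|\rho|^{1/2}$ and use $|\rho|\,|\int e^{-\rho x}\phi\,dx|^2\lesssim\int e^{-kx}|\phi|^2dx$. Since $|F(q)|^2\lesssim|q|^r/\delta$, we get
\begin{align*}
|\gamma_3|_{1/8}^2&\lesssim|\gamma_2|_{3/8}^2+k^3B+k^7+\iint e^{-kx}\big(k^8|u|^2+|f|^2\big)dx\,dt\\
&\lesssim|\gamma_2|_{3/8}^2+k^3\big(B+k^4+k^4Y^{2/r}\big)+M+Y/\delta.
\end{align*}
The claim follows from \eqref{BYG}, \eqref{kP} and $k^4P^{2/r}=P$.
\end{proof}

\subsection{Trace estimates at high frequencies}
We begin with three estimates on time intervals of length $\delta$.

\begin{lem}\label{short}
Let $0<h\le\delta$, and let $I$ be an interval of length $\delta$. Then
\begin{gather}
\sup_t\|\Delta_hq(t)\|^2\lesssim h\E,\label{s1}\\
\sup_x\|\Delta_hq(x,\cdot)\|_{L^2(I)}^2\lesssim h^{7/4}\E,\label{s2}\\
\int_0^\infty\sup_{t\in I}|q(x,t)|^{p-1}dx\lesssim\E\qquad\text{if }p\ge8.\label{s3}
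\end{gather}
\end{lem}

\begin{proof}
Let $w=\Delta_hq=i\int_t^{t+h}(q_{xxxx}+F(q))\,dt'$. By \eqref{basic}, we have $w=v_1''+v_2$ with $\|v_1\|\le h\E^{1/2}$ and $\|v_2\|\lesssim(h\E)^{1/2}$. So \eqref{interp} with $\ell=h^{1/4}$ proves \eqref{s1}.

Next, choose a smooth $\psi(t)$ with values in $[0,1]$ which equals $1$ on $I+[0,\delta]$, is supported in an interval of length $4\delta$, and has $|\psi'|\lesssim1/\delta$. We apply \eqref{t2} to $u=\psi w$. The forcing $f=i\psi'w-\psi\Delta_hF(q)$ obeys $|f|\lesssim|w|/\delta$, so that
\[
\|u\|_{L^2L^2}^2\lesssim\delta h\E,\qquad\|f\|_{L^2L^2}^2\lesssim h\E/\delta\le\E.
\]
Also $|\Delta_hg_0|_0^2\lesssim h^{7/4}$ and $|\Delta_hg_1|_0^2\lesssim h^{5/4}$. Therefore $\|\Delta_h^2q(x,\cdot)\|_{L^2(I)}\lesssim h^{7/8}\E^{1/2}$ for all $x$ and all $h\le\delta$. To return to first differences, we use Marchaud's identity
\[
\Delta_h=2^{-n}\Delta_{2^nh}-\sum_{j=0}^{n-1}2^{-j-1}\Delta_{2^jh}^2,
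\]
where $n$ is chosen so that $\delta/2<2^nh\le\delta$. The first term contributes at most $C(h/\delta)a\delta^{1/2}=Ch\delta^{-1/8}\E^{1/2}$, and the sum at most $Ch^{7/8}\E^{1/2}\sum_j2^{-j/8}$. This proves \eqref{s2}.

Finally, let $m=p-1$ and $h=2^{-j}\delta$. By \eqref{GN} and \eqref{s1}, $\|w\|_\infty\lesssim h^{3/8}\E^{1/2}=2^{-3j/8}a$. Divide $I$ into $2^j$ equal parts, and let $w_j^*(x)$ be the largest modulus of the increments of $q(x,\cdot)$ over these parts. Since $\delta a^{m-2}\le1$,
\[
\|w_j^*\|_m^m\lesssim2^jh\E\,(2^{-3j/8}a)^{m-2}\le2^{-3j(m-2)/8}\E.
\]
If $t_0$ is the left endpoint of $I$, continuity gives $\sup_I|q|\le|q(t_0)|+\sum_{j\ge0}w_j^*$. As $2\le m\le r$, we have $\|q(t_0)\|_m^m\le\E$, and \eqref{s3} follows.
\end{proof}

\begin{lem}[A priori estimate]\label{apriori}
We have $\E+|\gamma_2|_{3/8}+|\gamma_3|_{1/8}\lesssim1$.
\end{lem}

\begin{proof}
Put $\Gamma=|\gamma_2|_{3/8}+|\gamma_3|_{1/8}$. Since $g_0'$ and $g_1'$ are bounded in $H^{-1/8}$ and $H^{-3/8}$, integrating \eqref{ident} gives
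\begin{equation}\label{EG}
\E\lesssim1+\Gamma.
\end{equation}
Let $0<h\le h_0\le\delta$ and $w=\Delta_hq$. The identity \eqref{mom} for $w$, at $x=0$ and with the weight $\chi^2$, reads
\begin{multline}\label{diff}
|\chi\Delta_hg_2|_0^2=2\int\Delta_h\gamma_3\cdot\Delta_hg_1\,dt+\int i\Delta_hg_0'\cdot\Delta_hg_0\,dt\\
+\iint i(\chi^2)'w\cdot w_x\,dx\,dt-2\mathcal N(h),
\end{multline}
where $\mathcal N(h)=\iint\chi^2\Delta_hF(q)\cdot w_x\,dx\,dt$. We integrate \eqref{diff} against $h^{-7/4}dh$ over $(0,h_0)$. By Plancherel's theorem, the first two terms contribute at most a multiple of $|\gamma_3|_{1/8}|g_1|_{5/8}+|g_0|_{7/8}^2\lesssim1+\Gamma$. Let $\tilde\chi$ be a cutoff equal to $1$ within distance $1$ of $\operatorname{supp}\chi$. From \eqref{t1} for $\tilde\chi q$, \eqref{basic} and the Cauchy--Schwarz inequality,
\begin{equation}\label{wwx}
\int_0^\delta\int_{\operatorname{supp}\chi}\|w\|\|w_x\|\,dt\,\frac{dh}{h^{7/4}}\lesssim\E,
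\end{equation}
which controls the third term.

Now $\Delta_h\gamma_2=\chi\Delta_hg_2+(\Delta_h\chi)g_2(\cdot+h)$. The last term has squared $L^2$ norm $O(h^2P)$, by Lemma \ref{low} for $\tilde\chi$. Moreover,
\[
|\gamma_2|_{3/8}^2\lesssim h_0^{-3/4}|\gamma_2|_0^2+\int_0^{h_0}|\Delta_h\gamma_2|_0^2\frac{dh}{h^{7/4}}.
\]
Combining these facts with Lemma \ref{low}, we arrive at
\begin{equation}\label{master}
\Gamma^2\lesssim\Gamma+\E+\frac P\delta+h_0^{-3/4}P+\int_0^{h_0}|\mathcal N(h)|\frac{dh}{h^{7/4}}.
\end{equation}

\emph{The case $p<8$.} Take $h_0=\delta$. Since $|\Delta_hF(q)|\lesssim|w|/\delta$, the last integral is $O(\E/\delta)$ by \eqref{wwx}. Hence $\Gamma^2\lesssim\E/\delta=\E^{(7p+8)/(3p+8)}$, and this exponent is less than $2$.

\emph{The case $p\ge8$.} Write $\Delta_hF(q)=Vw$ with $V=\int_0^1F'(q+\lambda w)\,d\lambda$. Since $F$ is a gradient on $\mathbb C=\R^2$, the real matrix $V$ is symmetric. Therefore
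\[
2\int_0^\infty Vw\cdot w_x\,dx=-(Vw\cdot w)\big|_{x=0}-\int_0^\infty V_xw\cdot w\,dx.
\]
As $g_0$ is bounded, the boundary term contributes $O(h^{7/4})$ to $\mathcal N(h)$. By \eqref{basic},
\[
|V_x|\lesssim\delta^{1/8}\E^{1/2}\big(|q(t)|+|q(t+h)|\big)^{p-1}.
\]
Cover $\operatorname{supp}\chi$ by $O(1/\delta)$ intervals of length $\delta$, and use \eqref{s2} and \eqref{s3} on each of them. This gives
\[
|\mathcal N(h)|\lesssim\delta^{-1}\cdot\delta^{1/8}\E^{1/2}\cdot\E\cdot h^{7/4}\E\le\E^{11/3}h^{7/4}.
\]
Take $h_0=\E^{-7/4}\le\delta$. For $p\ge8$, Lemma \ref{low} gives $P\lesssim\E^{5/8}$. The last three terms of \eqref{master} are then bounded by multiples of $\E^{47/24}$, $\E^{31/16}$ and $\E^{23/12}$. Hence $\Gamma^2\lesssim\E^{47/24}$.

In both cases, $\Gamma\lesssim\E^{1-\varepsilon}$ for some $\varepsilon=\varepsilon(p)>0$. Since $\E$ is finite, \eqref{EG} completes the proof.
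\end{proof}

\subsection{Global wellposedness}\label{secgwp}
We now prove Theorem \ref{thmG}. Fix $0<\alpha<\min\{\frac12,p\}$ such that $s<s_1:=4+\alpha$.

\subsubsection*{Uniqueness}
The difference $w$ of two solutions with the same data belongs to $C([0,T];H_0^2)\cap C^1([0,T];H^{-2})$. Both solutions are bounded, so pairing the equation with $iw$ gives $\frac d{dt}\|w\|^2\le C\|w\|^2$. Hence $w=0$.

\subsubsection*{Estimates for regular solutions}
Let $d,\tilde d$ be regular data in a fixed ball of the norm $[\,\cdot\,]_2$. By Lemma \ref{apriori}, the solutions $q,\tilde q$ are uniformly bounded in $H^2\subset W^{1,\infty}$. We claim that on $[0,T]$
\begin{equation}\label{two}
\|q-\tilde q\|_{L^\infty L^2}\lesssim[d-\tilde d]_0,\qquad\|q\|_{L^\infty H^{s_1}}\lesssim[d]_{s_1}.
\end{equation}
The first estimate follows from \eqref{duh}, Lemma \ref{bdry} and Gronwall's inequality.

For the second, apply \eqref{duh} to $h^{-1}\Delta_hq$ and let $h\to0$. We find that $u=q_t$ satisfies \eqref{duh} with boundary data $g_0',g_1'$ and $f=-F'(q)u$. The matrix $F'(q)$ is uniformly bounded and H\"older continuous in $x$ with exponent $\min\{p,1\}>\alpha$, so it is a bounded multiplier on $H^\alpha$. This linear integral equation is therefore uniquely solvable both in $L^\infty L^2$ and in $L^\infty H^\alpha$. Since $F$ is locally Lipschitz, $\|F(q)\|_{H^\alpha}\lesssim\|q\|_{H^\alpha}$, and in particular $\|q_t(0)\|_{H^\alpha}\lesssim[d]_{s_1}$. Lemma \ref{bdry} and Gronwall's inequality give $\|q_t\|_{L^\infty H^\alpha}\lesssim[d]_{s_1}$. The same bound follows for $q$ by integration in time, and then for $q_{xxxx}=-iq_t-F(q)$. This proves \eqref{two}.

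\subsubsection*{Approximation of the data}
Let $d\in\mathcal D^s$, and let $N\ge1$ be dyadic. Fix a mollifier in $C_c^\infty(-\frac12,\frac12)$ whose moments of orders $1$ to $4$ vanish. Mollify $g_j$ at scale $N^{-4}$, and a bounded linear extension of $q_0$ at scale $N^{-1}$. Call the results $g_j^N$ and $\tilde q_0^N$, and let $e_j^N=g_j^N(0)-\partial_x^j\tilde q_0^N(0)$ for $j=0,1$. The compatibility of $d$ and the embedding $H^\nu(\R)\subset B^{\nu-1/2}_{\infty,2}(\R)$ give
\[
\sum_NN^{2s-1-2j}|e_j^N|^2\lesssim[d]_s^2.
\]
Set $q_0^N=\tilde q_0^N+(e_0^N+xe_1^N)\theta(Nx)$. The added term has $H^m$ norm $\lesssim N^{m-1/2}(|e_0^N|+|e_1^N|/N)$ for $m\ge0$. Thus the data $d^N=(q_0^N,g_0^N,g_1^N)$ are regular and depend linearly on $d$. By the usual estimates for mollifiers, they satisfy $[d^N]_2\lesssim[d]_2$, $[d^N-d]_s\to0$ and
\begin{equation}\label{cN}
\sum_Nc_N(d)^2\lesssim[d]_s^2,\qquad\text{where }c_N(d)=N^s[d^N-d]_0+N^{s-s_1}[d^N]_{s_1}.
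\end{equation}

\subsubsection*{Global existence}
Let $q^N$ be the solution with data $d^N$, and let $u_N=q^{2N}-q^N$. By \eqref{two},
\[
N^s\|u_N\|_{L^\infty L^2}+N^{s-s_1}\|u_N\|_{L^\infty H^{s_1}}\lesssim c_N(d)+c_{2N}(d).
\]
Since $H^s=(L^2,H^{s_1})_{s/s_1,2}$, we have
\[
\Big\|\sum_{N\ge N_0}u_N\Big\|_{H^s}^2\lesssim\sum_{N\ge N_0}\big(N^{2s}\|u_N\|^2+N^{2(s-s_1)}\|u_N\|_{H^{s_1}}^2\big)\lesssim\sum_{N\ge N_0}c_N(d)^2.
\]
Hence $q^N$ converges in $C([0,T];H^s)$ to a solution with data $d$, which obeys the bound in (i). Part (iii) follows from Lemma \ref{apriori}, weak compactness and Remark \ref{remtr}.

\subsubsection*{Continuous dependence}
For fixed $N$, the map $d\mapsto q^N$ is continuous into $C([0,T];H^s)$, by \eqref{two} and interpolation. The $c_N$ are seminorms, so \eqref{cN} implies that $\sum_{N\ge N_0}c_N(d)^2\to0$ uniformly on compact subsets of $\mathcal D^s$. Thus $q^N\to q$ uniformly on such sets, and $d\mapsto q$ is continuous. The proof of Theorem \ref{thmG} is complete.

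\subsection{Optimality}
Let $q$ be as in Theorem \ref{thmO}. By \eqref{t1}, $u=\chi q\in H^{1/2}(\R;L^2)$ for every real $\chi\in C_c^\infty(0,T)$. Since $F$ is Lipschitz on the range of $q$, the function $f=i\chi'q+\kappa\chi F(q)$ belongs to the same space. Lemma \ref{ode}(c) gives
\[
\int_0^\infty\tau^{5/4}\big|\tau^{1/4}\widehat{\chi g_0}+\widehat{\chi g_1}\big|^2d\tau\lesssim\int_0^\infty\big(\tau\|\hat u\|\|\hat f\|+\|\hat f\|^2\big)d\tau<\infty.
\]
The moduli $|\widehat{\chi g_j}|$ are even because $\chi g_j$ is real. Therefore $\chi g_0\in H^{7/8}$ if and only if $\chi g_1\in H^{5/8}$.

In particular, there is no solution if $q_0=0$, $g_1=0$, and $g_0$ is a real function, compactly supported in $(0,T)$, which lies in $H^\nu$ for all $\nu<\frac78$ but not in $H^{7/8}$. The same argument applies to $g_1$. This proves Theorem \ref{thmO}.

\subsection{Blow-up}
In this section, we take $\kappa=1$ and prove Theorem \ref{thmB}.

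\subsubsection*{Standing wave}
\begin{lem}\label{wave}
For every $p>0$, there is a real solution $Q\not\equiv0$ of $Q''''+Q=F(Q)$ on $[0,\infty)$ with $Q(0)=Q'(0)=0$ which decays exponentially, together with its first four derivatives.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the set of maximal nonzero real solutions of $u''''+u=F(u)$ which tend to $0$ at $-\infty$. The origin is a saddle-focus with eigenvalues $(\pm1\pm i)/\sqrt2$. By the unstable manifold theorem, members of $\mathcal U$ decay exponentially with their derivatives, and change sign infinitely often, as $x\to-\infty$. If some $u\in\mathcal U$ has $u(x_0)=u'(x_0)=0$, we take $Q(y)=u(x_0-y)$. Suppose that there is no such $u$.

Put $U(u)=\frac12u^2-\frac1r|u|^r$, and let $u_*>1$ be the positive zero of $U$. On $\mathcal U$, we have the first integral
\begin{equation}\label{ham}
u'u'''-\tfrac12(u'')^2+U(u)=0.
\end{equation}

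We first show that some member of $\mathcal U$ reaches $|u|=u_*$. For $1\le c<u_*$, minimize $\int_{-\infty}^0(\frac12(u'')^2+U(u))\,dx$ over real $u\in H^2(-\infty,0)$ with $|u|\le c$ and $u(0)=c$. The minimum is attained, since $U(u)\gtrsim_cu^2$ on $[-c,c]$, and it is bounded independently of $c$. A minimizer solves the equation to the left of the first point where $|u|=c$. We translate that point to $0$. The resulting solutions are bounded by $u_*$, and hence bounded in $C^4((-\infty,0])$. As $c\to u_*$, a subsequence converges locally to a solution with $|u|\le u_*$, $|u(0)|=u_*$ and $\int_{-\infty}^0U(u)\,dx<\infty$. By uniform continuity, $u$ tends to a zero of $U$ at $-\infty$. This limit must be an equilibrium, so it is $0$, and $u$ extends to a member of $\mathcal U$.

The local unstable manifold is a $C^1$ graph over the $(u,u')$ plane. Hence there is a continuous family $u_\lambda\in\mathcal U$, $0<\lambda\le\lambda_0$, with $u_\lambda(0)=0$, $u_\lambda'(0)=\lambda$ and $|u_\lambda|<u_*$ on $(-\infty,0]$, which contains a translate of every member of $\mathcal U$. Let $x_*(\lambda)\in(0,\infty]$ be the first point where $|u_\lambda|=u_*$. We record three facts.
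\begin{itemize}
\item[(1)] Critical points of $u_\lambda$ in $(0,x_*)$ are nondegenerate. Indeed, $u_\lambda\ne0$ there by our assumption, so $u_\lambda''\ne0$ by \eqref{ham}.
\item[(2)] If $x_*=\infty$, there are infinitely many such points. Otherwise $u_\lambda$ would converge monotonically to an equilibrium, which is $0$ by \eqref{ham}. But nonzero solutions tending to $0$ oscillate.
\item[(3)] If $x_*<\infty$, say $u_\lambda(x_*)=u_*$, then $u_\lambda'>0$ in a punctured neighborhood of $x_*$. This is clear unless $u_\lambda'(x_*)=0$. In that case $u_\lambda''(x_*)=0$ by \eqref{ham}, and $u_\lambda''''(x_*)>0$. Since $u_\lambda<u_*$ on the left, Taylor's formula forces $u_\lambda'''(x_*)>0$.
\end{itemize}
By (1) and (3), at any parameter where $x_*$ is finite, $x_*$ is continuous and $(0,x_*)$ contains only finitely many critical points.

Let $c_j(\lambda)$ be the value of $u_\lambda$ at its $j$th critical point in $(0,x_*)$. If there are fewer than $j$ such points, let $c_j(\lambda)=u_\lambda(x_*)$; this makes sense by (2). Each $c_j$ is continuous. At parameters of the first kind, this follows from (1). At parameters of the second kind, any additional critical points of nearby solutions lie close to $x_*$, where these solutions are close to $u_\lambda(x_*)$.

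By our assumption, $c_j$ never vanishes, so its sign is constant. As $\lambda\to0$, the function $u_\lambda/\lambda$ converges in $C^2_{\rm loc}$ to $\sqrt2e^{x/\sqrt2}\sin(x/\sqrt2)$, whose critical values alternate in sign. Hence $c_j(\lambda)c_{j+1}(\lambda)<0$ for all $j$ and $\lambda$. However, $x_*(\lambda)$ is finite for some $\lambda$, and then $c_j(\lambda)=c_{j+1}(\lambda)$ for large $j$. This is a contradiction.
\end{proof}

\subsubsection*{Rescaled equation}
Since $\frac8p+2s<5$, and in particular $p>\frac85$, we can choose $\beta$ with
\begin{equation}\label{beta}
\beta>\tfrac14,\qquad\beta\big(\tfrac4p+\tfrac32\big)\le1,\qquad\beta\big(\tfrac8p+2s-1\big)<1.
\end{equation}
For $\sigma\in I=[\sigma_0,\infty)$, where $\sigma_0\ge1$ will be large, let
\[
\Lambda=\sigma^\beta,\qquad t=-\frac{\sigma^{1-4\beta}}{4\beta-1},\qquad y=\Lambda x,
\]
so that $dt=\Lambda^{-4}d\sigma$. Blow-up will occur at $t=0$. A time translation and the scaling $q\mapsto\lambda^{4/p}q(\lambda x,\lambda^4t)$ then give any prescribed lifespan $T$. We look for
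\begin{equation}\label{ansatz}
q(x,t)=\Lambda^{4/p}e^{-i\sigma}\big(Q(y)+\sigma^{-1}\omega(y,\sigma)\big).
\end{equation}
With $D=\beta(y\partial_y+\frac4p)$ and $\mathcal L=i\partial_\sigma+1+\partial_y^4+\frac i\sigma(D-1)$, equation \eqref{eq1} becomes
\begin{equation}\label{omega}
\mathcal L\omega+iDQ=\sigma\big(F(Q+\omega/\sigma)-F(Q)\big).
\end{equation}
We impose no boundary condition on $\omega$. Its traces will define $g_0$ and $g_1$.

Let $\Pi_K$ be the Fourier projection onto the frequencies $[-K,K]$ in $\sigma$, and let $\jy=(1+y^2)^{1/2}$. For $\eta:I\to H_0^2$, extended by zero to $\sigma\in\R$, set
\[
\|\eta\|_X=\|\eta\|_{L^\infty L^2}+\|y^{-1}\eta_y\|_{L^2L^2}+\sup_{K\ge1}K^{1/4}\|\jy^{-2}(1-\Pi_K)\eta\|_{L^2L^2}.
\]
By Hardy's inequality, this norm also controls $\|y^{-2}\eta\|_{L^2L^2}$.

\begin{lem}\label{R}
There is a linear operator $\mathcal R$ such that $\eta=\mathcal R(\phi+\psi)$ belongs to $C(I;H_0^2)$ and solves $\mathcal L\eta=\phi+\psi$ whenever $\jy^2\phi\in L^2(I;H^1)$ and $\psi\in L^1(I;H_0^2)$. Moreover, with $C_0$ independent of $\sigma_0$,
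\begin{align*}
\|\eta\|_X&\le C_0\big(\|\jy^2\phi\|_{L^2L^2}+\|\psi\|_{L^1L^2}\big),\\
\|\eta_{yy}\|_{L^\infty L^2}&\le C_0\big(\|\jy^2\phi\|_{L^2H^1}+\|\psi\|_{L^1H^2}\big).
\end{align*}
\end{lem}

\begin{proof}
Put $u=\sigma^{-1}\Lambda^{4/p}e^{-i\sigma}\eta$ and $f=\sigma^{-1}\Lambda^{4+4/p}e^{-i\sigma}(\phi+\psi)$. The equation becomes $iu_t+u_{xxxx}=f$, and we take $u=i\int_t^0e^{i(t-t')A}f(t')\,dt'$. By \eqref{beta}, the weights $m_j=\sigma^{-1}\Lambda^{4/p-1/2+j}$ are nonincreasing for $j=0,2$. Also $m_0\le\sigma^{-2\beta}\in L^2(I)$, which ensures $f\in L^1L^2$.

Suppose that $\psi=0$. For $\sigma'\in I$, Lemma \ref{kato}, applied to the part of $f$ with $\sigma\ge\sigma'$, gives
\begin{gather*}
m_0(\sigma')^2\|\eta(\sigma')\|^2+\int_{\sigma'}^\infty m_0^2\|y^{-1}\eta_y\|^2d\sigma\lesssim\int_{\sigma'}^\infty m_0^2\|y^2\phi\|^2d\sigma,\\
m_2(\sigma')^2\|\eta_{yy}(\sigma')\|^2\lesssim\int_{\sigma'}^\infty m_2^2\|y\phi_y\|^2d\sigma.
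\end{gather*}
Monotonicity removes the weights from the pointwise bounds. To remove them from the integral bound, integrate in $\sigma'$ against the positive measure which assigns the mass $m_0(\sigma)^{-2}$ to $[\sigma_0,\sigma]$. If instead $\phi=0$, we use Minkowski's inequality, the unitarity of $e^{itA}$ and the first claim of Lemma \ref{kato}. The wave generated by $\psi(\sigma')$ is present only for $\sigma\le\sigma'$, where $m_j(\sigma')/m_j(\sigma)\le1$, so the weights again drop out.

It remains to bound the last term of $\|\eta\|_X$. Normalize $\|\jy^2\phi\|_{L^2L^2}+\|\psi\|_{L^1L^2}=1$. For $0<h\le1$, let $\eta^\ell$ be the mollification in $y$ used for \eqref{interp}, with $\ell=h^{1/4}$. The bound on $\eta_y$ gives $\|\jy^{-2}(\eta-\eta^\ell)\|_{L^2L^2}\lesssim\ell$. By the equation, $\jy^{-2}\partial_\sigma\eta^\ell$ is the sum on $I$ of a term which is $O(\ell^{-3})$ in $L^2L^2$ and a term which is $O(1)$ in $L^1L^2$. The jump at $\sigma_0$ is $O(1)$ in $L^2$. Therefore
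\[
\|\jy^{-2}\Delta_h\eta\|_{L^2(\R;L^2)}\lesssim\ell+h\ell^{-3}+h^{1/2}\lesssim h^{1/4}.
\]
We average the square of this inequality over $0<h<1/K$ and use Plancherel's theorem to conclude.
\end{proof}

\subsubsection*{Correctors}
Let $V=F'(Q)$, that is, $V\omega=|Q|^p(\omega+p\operatorname{Re}\omega)$. Since $p>1$, both $V$ and $V_y$ are bounded and decay exponentially. Below, $c$ denotes small positive constants.

Choose a real solution of
\[
Q_1''''+Q_1-|Q|^pQ_1=-DQ\quad\text{on }[0,\infty)
\]
which decays exponentially with its first four derivatives. To obtain it, let $\mathcal G$ be the Green function of $\partial_y^4+1$ on $\R$. For large $y_0$, the equation $Q_1=\mathcal G*\big(1_{y>y_0}(|Q|^pQ_1-DQ)\big)$ is solvable by contraction in $e^{-cy}L^\infty(y_0,\infty)$. The differential equation then continues the solution to $[0,y_0]$.

Next, let $K\ge1$ and $\theta_K(y)=\theta(y/K)$. Given $\eta$ with $\|\eta\|_X<\infty$, define $\zeta$ on $[0,\infty)\times\R$ by
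\begin{equation}\label{zeta}
(i\partial_\sigma+1+\partial_y^4-V)\zeta=\theta_KV\Pi_K\eta,\qquad\zeta=0\ \text{ for }y\ge2K.
\end{equation}
The operators $i\partial_\sigma$ and $V(y)$ are bounded on the real Hilbert space $\Pi_KL^2(\R)$. So \eqref{zeta} is a linear ordinary differential equation in $y$ with values in that space, and we solve it from $y=2K$ down to $y=0$. The map $\eta\mapsto\zeta$ is real-linear. By Bernstein's inequality,
\begin{equation}\label{zb}
\sup_{y,\sigma}|\partial_\sigma^n\partial_y^j\zeta|\le C_{K,n}\|\eta\|_X,\qquad0\le j\le3,\quad n\ge0,
\end{equation}
with constants independent of $\sigma_0$.

Put $b=iQ_1+\zeta$ and $\omega=b+\eta$. Then $\mathcal Lb=Vb-iDQ+\theta_KV\Pi_K\eta+\frac i\sigma(D-1)b$. Hence \eqref{omega} holds provided that
\begin{equation}\label{fix}
\eta=\mathcal R(\phi_0+\phi_1+\psi),
\end{equation}
where
\begin{gather*}
\phi_0=(1-\theta_K)V\eta+\theta_KV(1-\Pi_K)\eta,\qquad\phi_1=W-\tfrac i\sigma(D-1)b,\qquad\psi=\sigma^{-p}F(\eta),\\
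W=\sigma\big(F(Q+\omega/\sigma)-F(Q)-F(\eta/\sigma)\big)-V\omega.
\end{gather*}

\subsubsection*{Fixed point}
The decay of $V$ and the definition of $X$ give
\[
\|\jy^2\phi_0\|_{L^2L^2}\le C_1K^{-1/4}\|\eta\|_X,\qquad\|\jy^2\phi_0\|_{L^2H^1}\le C_1\|\eta\|_X,
\]
with $C_1$ independent of $K$ and $\sigma_0$. Fix $K$ so that $C_0C_1K^{-1/4}\le\frac14$. The set
\[
\mathcal B=\big\{\eta\in L^\infty(I;H_0^2):\ \|\eta\|_X\le1,\ \|\eta_{yy}\|_{L^\infty L^2}\le C_0C_1+1\big\}
\]
is convex, and it is complete in the metric of $X$. For $\eta\in\mathcal B$, we have $|\eta|+|\eta_y|\lesssim1$ and $|b|+|b_y|+|b_{yy}|\lesssim e^{-cy}$. Here and below, constants do not depend on $\sigma_0$.

The function $F$ is of class $C^2$, and $F''$ is locally H\"older continuous with exponent $\vartheta=\min\{1,p-1\}>\frac35$. Taylor's formula and the identity
\begin{align*}
W_y={}&\sigma\big(F'(Q+\omega/\sigma)-F'(Q)-F''(Q)\omega/\sigma\big)Q'\\
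&+\big(F'(Q+\omega/\sigma)-F'(Q)\big)\omega_y-\sigma^{-p}F'(\eta)\eta_y
\end{align*}
show that $|W|+|W_y|\lesssim\sigma^{-\vartheta}$. On the other hand, $Q+\omega/\sigma$ and $\eta/\sigma$ differ by $O(e^{-cy})$, and so do their derivatives in $y$. Hence $|W|+|W_y|\lesssim\sigma e^{-cy}$. A geometric mean of the two bounds gives, with a smaller $c$,
\[
|W|+|W_y|\lesssim\sigma^{-3/5}e^{-cy}.
\]
Likewise, the derivative of $W$ with respect to $\eta$ at fixed $b$ is $F'(Q+\omega/\sigma)-F'(Q)-F'(\eta/\sigma)$. It is both $O(\sigma^{-1})$ and $O(e^{-cy})$. The derivative with respect to $b$ is $O(\sigma^{-1})$, and variations of $b$ are supported in $y\le2K$ and obey \eqref{zb}. Consequently, for $\eta,\tilde\eta\in\mathcal B$ and almost every $\sigma\in I$,
\begin{align*}
\|\jy^2\phi_1\|_{H^1}&\lesssim\sigma^{-3/5},&\|\jy^2(\phi_1-\tilde\phi_1)\|&\lesssim\sigma^{-3/5}\|\eta-\tilde\eta\|_X,\\
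\|\psi\|_{H_0^2}&\lesssim\sigma^{-p},&\|\psi-\tilde\psi\|&\lesssim\sigma^{-p}\|\eta-\tilde\eta\|_X.
\end{align*}
The norms $\|\sigma^{-3/5}\|_{L^2(I)}$ and $\|\sigma^{-p}\|_{L^1(I)}$ tend to zero as $\sigma_0\to\infty$. By Lemma \ref{R}, the right side of \eqref{fix} is a contraction of $\mathcal B$ into itself for large $\sigma_0$.

The fixed point gives a solution $\omega$ of \eqref{omega} which is bounded and continuous with values in $H^2$. Thus \eqref{ansatz} solves \eqref{eq1}, and
\[
\|\partial_x^jq\|=\Lambda^{\frac4p-\frac12+j}\big(\|Q^{(j)}\|+O(\sigma^{-1})\big),\qquad j=0,1,2.
\]
These are the asserted rates, with $\gamma=\beta/(4\beta-1)$.

\subsubsection*{Boundary data}
Both $Q$ and $\eta$ vanish at $y=0$ together with their first derivatives. Therefore
\[
g_j=\sigma^{-1}\Lambda^{4/p+j}e^{-i\sigma}\,\partial_y^jb(0,\sigma),\qquad j=0,1.
\]
By \eqref{zb}, these functions are smooth for $t<0$. Use a smooth partition of unity to split $g_j$ into pieces supported where $\sigma\asymp2^n$. Since $dt=\Lambda^{-4}d\sigma$, such a piece has squared $L^2_t$ norm $\lesssim\sigma^{-1}\Lambda^{8/p+2j-4}$, evaluated at $\sigma=2^n$. Its squared $H^1_t$ norm is bounded by a multiple of $\Lambda^8$ times this quantity. By interpolation, its squared norm in $H^{(2s+3-2j)/8}$ is at most a multiple of
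\[
\sigma^{-1}\Lambda^{8/p+2s-1}=2^{-n\left(1-\beta(8/p+2s-1)\right)}.
\]
These norms are summable by \eqref{beta}. The compatibility conditions hold because $g_0,g_1$ are the traces of a solution. Hence the data belong to $\mathcal D^s$, and Theorem \ref{thmB} is proved.

\end{document}
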